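\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\alph*)},itemsep=1pt}

\newcommand{\R}{\mathbb R}
\newcommand{\Lop}{\mathcal L}
\newcommand{\U}{\mathcal U}
\newcommand{\cS}{\mathcal S}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\wk}{\rightharpoonup}
\newcommand{\eps}{\varepsilon}
\newcommand{\spann}{\operatorname{span}}
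\newcommand{\dist}{\operatorname{dist}}
\newcommand{\nn}[1]{|\!|\!|#1|\!|\!|}

\title{The weak maximizing property under small renormings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Garc\'ia, Maestre, Pinasco and Zalduendo found almost Hilbertian norms on $\ell_2$ which
have the compact perturbation property (CPP), fail the weak maximizing property (WMP),
and have a dual with the WMP. We show that such norms exist arbitrarily close to every
infinite-dimensional separable reflexive space with Kalton's property $(M)$. Among the
equivalent norms with property $(M)$, all of which have the CPP, each of the four
possibilities for the WMP of the space and of its dual occurs on a dense set, and
generically both have the WMP. In a nonseparable reflexive space, property $(M)$ forces
the WMP on both sides. Under the compact approximation property these results cover
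every space with the CPP. For a reflexive domain we also prove that the WMP of a pair is
equivalent to property strict $(M)$, provided one of the spaces has the bounded compact
approximation property. For such pairs this answers a question of Han and Kim, and shows
that the CPP does imply the WMP when the range is uniformly convex.
\end{abstract}

\section{Introduction}

Let $X$ and $Y$ be Banach spaces. Unit vectors $x_n\in X$ form a \emph{maximizing
sequence} for an operator $T\colon X\to Y$ when
\[
        \|Tx_n\|\longrightarrow\|T\|.
\]
Pellegrino and Teixeira \cite{PT} found that an operator from $\ell_p$ to $\ell_q$
($1<p<\infty$, $1\le q<\infty$) attains its norm as soon as one such sequence is not
weakly null. Aron, Garc\'ia, Pellegrino and Teixeira \cite{AGPT} called this the
\emph{weak maximizing property} (WMP) of the pair. They showed that it implies what is
now known as the \emph{compact perturbation property} (CPP) \cite{JMRZ}: an operator
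attains its norm whenever some compact perturbation of it has smaller norm. A single
space $X$ is said to have either property when $(X,X)$ does. The other notions mentioned
below are defined in Section~2.

Aron asked whether the CPP implies the WMP for reflexive pairs
\cite[Question~4.4]{DJM}, and Garc\'ia-Lirola and Petitjean asked whether the WMP passes
to the dual pair \cite[Question~5.12]{GLP}. Both questions were answered in the negative
by Garc\'ia, Maestre, Pinasco and Zalduendo \cite{GMPZ}. For $0<c<1$ they built a space
$X_c$, at Banach--Mazur distance $1/c$ from $\ell_2$, which has the CPP and fails the WMP
although $X_c^*$ has the WMP. Their spaces have Kalton's property $(M)$ \cite{Kalton}.
On the dual side they use a criterion of Han and Kim \cite{HK}, according to which a
reflexive space with property $(M)$ and the Opial property has the WMP.

That theorem concerns one family of norms on $\ell_2$. We determine near which spaces
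the same phenomenon occurs. Let $X$ be any infinite-dimensional reflexive space with
property $(M)$, and let $\cM(X)$ be the complete metric space of its equivalent norms
with property $(M)$. All these norms have the CPP. We prove in Theorem~\ref{thm:main}
that, if $X$ is separable, then each of the four alternatives
\begin{equation}\label{eq:four}
\begin{array}{rll}
 \text{(I)}  & X\text{ has the WMP},   & X^*\text{ has the WMP};\\
 \text{(II)} & X\text{ fails the WMP}, & X^*\text{ has the WMP};\\
 \text{(III)}& X\text{ has the WMP},   & X^*\text{ fails the WMP};\\
 \text{(IV)} & X\text{ fails the WMP}, & X^*\text{ fails the WMP}
\end{array}
\end{equation}
holds on a dense subset of $\cM(X)$, and that (I) holds on a dense $G_\delta$. No basis
or approximation property is assumed. The examples of \cite{GMPZ} show that the Hilbert
norm is a limit of norms of type (II). Our theorem applies equally to $\ell_p$,
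$1<p<\infty$, and to all its infinite-dimensional subspaces and quotients. After
renorming, it applies to the reflexive Orlicz sequence spaces \cite{Kalton} and to the
Kalton--Peck space \cite{ACK}. Separability is necessary: if $X$ is not separable, then
every norm in $\cM(X)$ is of type (I) (Theorem~\ref{thm:nonsep}).

A second question is what separates the two properties in general. Han and Kim proved
that a pair with reflexive domain and property strict $(M)$ has the WMP. They obtained
the converse for the range $c_0$ and left it open otherwise
\cite[Theorems~3.1 and~3.2]{HK}. Theorem~\ref{thm:char} gives the converse whenever one
of the two spaces has the bounded compact approximation property. For a single space with
the compact approximation property the outcome is
\begin{align*}
 \text{CPP}&\iff\text{reflexivity and property }(M),\\
 \text{WMP}&\iff\text{reflexivity, property }(M)\text{ and the Opial property}.
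\end{align*}
In this class, therefore, a space with the CPP is always a limit of spaces with the WMP,
and it is a limit of counterexamples to Aron's question exactly when it is separable and
infinite-dimensional. No counterexample in this class is uniformly convex.

Earlier renorming results do not give such statements. Van Dulst \cite{vD} showed that
every separable space has an equivalent norm with the Opial property, and an argument of
Ostrovskii destroys the CPP by renorming (see \cite[Proposition~3.1]{JMRZ}). Here we have
to make small changes which keep property $(M)$ exactly. We do so by taking maxima of
distances to finite-dimensional subspaces. This flattens the norm along chosen weakly
null sequences. Flattening along a maximizing sequence of an operator of square zero
destroys the WMP. Flattening along sufficiently many sequences, combined with Baire's
theorem, gives the dual the Opial property. The idea of playing asymptotic flatness
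against the diagonal operator with entries $n/(n+1)$ is taken from \cite{GMPZ}.

Section~2 collects definitions and known tools. Section~3 introduces the profile of a
weakly null sequence and the renorming procedure. In Section~4 we construct the norms
without the WMP. Section~5 treats the dual space, proves the density theorem and settles
the nonseparable case. Section~6 contains the characterization of the WMP and the final
corollaries, and ends with a remark on the approximation hypothesis, which is used in that
section only.

\section{Preliminaries}

Scalars are real and subspaces are closed. The unit ball and unit sphere of $X$ are $B_X$
and $S_X$, and $\Lop(X,Y)$ is the space of bounded operators. The symbol $\wk$ denotes
weak convergence, and $p'$ is the exponent conjugate to $p$.

\begin{definition}
A pair $(X,Y)$ has the \emph{WMP} if every $T\in\Lop(X,Y)$ with a non-weakly null
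maximizing sequence attains its norm. It has the \emph{CPP} if $T+K$ attains its norm
whenever $K$ is compact and $\|T+K\|>\|T\|$.
\end{definition}

We call $T$ a \emph{witness} if it has norm one, does not attain its norm, and has a
non-weakly null maximizing sequence. The WMP implies the CPP
\cite[Proposition~2.4]{AGPT}. If $Y\ne\{0\}$, the CPP forces $X$ to be reflexive, by
James' theorem. An operator on a reflexive space attains its norm if and only if its
adjoint does.

\begin{definition}
In the following conditions $(u_n)$ ranges over the weakly null sequences of $X$. The
space $X$ has \emph{property $(M)$} if
\[
 \limsup_n\|x+u_n\|=\limsup_n\|y+u_n\|\qquad\text{whenever }\|x\|=\|y\|,
\]
and the \emph{Opial property} if $\limsup_n\|u_n\|<\limsup_n\|x+u_n\|$ whenever $x\ne0$.
The pair $(X,Y)$ has \emph{property strict $(M)$} if
\[
 \limsup_n\|y+Tu_n\|<\limsup_n\|x+u_n\|
\]
whenever $T\in\Lop(X,Y)$, $x\in X$ and $y\in Y$ satisfy $\|T\|\le1$ and $\|y\|<\|x\|$.
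\end{definition}

Applied to subsequences, property $(M)$ says that $\|x+u_n\|-\|y+u_n\|\to0$. The next
lemma is standard (see \cite{Kalton,KW}). We prove it because we also need it for
nonseparable spaces.

\begin{lemma}\label{lem:M}
Let $X$ be reflexive with property $(M)$.
\begin{enumerate}
\item $X^*$ has property $(M)$.
\item Given a compact set $C\subset X$ and $\delta,R>0$, there is a weakly open
neighbourhood $V$ of $0$ such that $\bigl|\|x+v\|-\|y+v\|\bigr|<\delta$ for all
$v\in V\cap RB_X$ and all $x,y\in C$ with $\|x\|=\|y\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\|f\|=\|g\|$ and $f_n\wk0$ in $X^*$, and let $x_n\in S_X$ norm $f+f_n$. Pass to
a subsequence along which $\|f+f_n\|$ tends to its upper limit and $x_n\wk x$. Choose $y$
with $\|y\|=\|x\|$ and $g(y)\ge f(x)$. Then $\|y+x_n-x\|\to1$ and
\[
 (g+f_n)(y+x_n-x)=g(y)+f_n(x_n)+o(1)\ge\|f+f_n\|+o(1).
\]
This gives one inequality between the upper limits, and symmetry gives the other.

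(b) Otherwise $0$ lies in the weak closure of the set of $v\in RB_X$ for which the
inequality fails. Weakly compact sets are angelic, so there is a weakly null sequence of
such vectors. By compactness we may assume that the corresponding points of $C$ converge,
and this contradicts property $(M)$.
\end{proof}

The equivalent norms on $X$ form a complete metric space under
\[
 \rho(\|\cdot\|_1,\|\cdot\|_2)=\sup_{x\ne0}\Bigl|\log\frac{\|x\|_1}{\|x\|_2}\Bigr|.
\]
The subset $\cM(X)$ of norms with property $(M)$ is closed. Indeed, if
$\|\cdot\|_j\to\|\cdot\|$ and $\|x\|=\|y\|\ne0$, apply property $(M)$ of $\|\cdot\|_j$ to
$x$ and $(\|x\|_j/\|y\|_j)y$ and let $j\to\infty$. For reflexive $X$, passing to the dual
norm is an isometry of $\cM(X)$ onto $\cM(X^*)$, by Lemma~\ref{lem:M}(a).

A space has the \emph{compact approximation property} (CAP) if its identity is a limit of
compact operators, uniformly on compact sets. It has the \emph{bounded} CAP if these
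operators can be taken uniformly bounded. The two notions agree for reflexive spaces
\cite[Proposition~1 and Remark~1]{CJ}. They then pass to the dual, since the adjoints
converge in the weak operator topology and one can take convex combinations.

Finally we recall Simons' inequality \cite{Simons}. Let $(\varphi_j)$ be a uniformly
bounded sequence of real functions on a set $B$. Suppose that $\sum_j\lambda_j\varphi_j$
attains its supremum whenever $\lambda_j\ge0$ and $\sum_j\lambda_j=1$. Then
\[
 \sup_B\,\limsup_j\varphi_j\ge
 \inf\bigl\{\sup\nolimits_B\varphi:\varphi\in\operatorname{conv}\{\varphi_j\}\bigr\}.
\]
With $B=B_X\times B_{Y^*}$ and $\varphi_j(x,g)=g(S_jx)$ it gives the following.

\begin{lemma}\label{lem:Simons}
Let $S_j\to R$ pointwise in $\Lop(X,Y)$. If every infinite convex combination
$\sum_j\lambda_jS_j$ attains its norm and has norm at least $\gamma$, then
$\|R\|\ge\gamma$.
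\end{lemma}

\section{Profiles and their basic estimates}

In Sections 3--5, $X$ is an infinite-dimensional reflexive space with property $(M)$.
Everything proved for $X$ also applies to $X^*$. Fix $e\in S_X$ and a free ultrafilter
$\U$ on $\mathbb N$. The \emph{profile} of a weakly null sequence $u=(u_n)$ is
\[
 N_u(s)=\lim_\U\|se+u_n\|\qquad(s\ge0).
\]
Thus $\lim_\U\|x+u_n\|=N_u(\|x\|)$ for all $x$. Profiles are the weakly null types of
\cite{Kalton,KW}, written as functions of one variable.

The defining formula gives an even convex function on $\R$, so $N_u$ is convex and
nondecreasing. It is also $1$-Lipschitz, and $N_u(s)\ge s$. We write $N_u'$ for its right
derivative. Along a suitable subsequence of $u$ all the limits $N_u(s)$ are ordinary
limits, so the set $\cS$ of profiles does not depend on $\U$. The set
\[
 \cN=\cN(X)=\{N\in\cS:N(0)=1\}
\]
consists of the profiles of normalized weakly null sequences. For $t>0$ we have
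$N_{tu}(s)=tN_u(s/t)$, and this \emph{dilation} does not change the derivative at $0$. Put
\[
 \kappa(X)=\sup\{N'(0):N\in\cN\}=\sup\{N'(0):N\in\cS,\ N(0)>0\}.
\]
When several norms are in play we write $\kappa(\|\cdot\|)$.

If $F\subset X$ is a finite-dimensional subspace, then
\begin{equation}\label{eq:dist}
 \lim_\U\dist(x+u_n,F)=N_u(\dist(x,F)).
\end{equation}
For ``$\le$'', use a point of $F$ nearest to $x$. For ``$\ge$'', points of $F$ nearest to
$x+u_n$ converge along $\U$ to some $z\in F$, so the left side equals $N_u(\|x-z\|)$.
Since $\U$ is arbitrary, we get in particular $\dist(u_n,F)-\|u_n\|\to0$.

\begin{lemma}\label{lem:max}
\leavevmode
\begin{enumerate}
\item If $u_n\wk0$ and $\|u_n\|\to1$, then, after passing to a subsequence, there is a
normalized weakly null sequence $(g_n)$ in $X^*$ with $g_n(u_n)\to1$.
\item Suppose that $T\in\Lop(X)$ has norm one and does not attain it. If $(x_n)$ is
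maximizing and $x_n\wk x$, then $\|x_n-x\|\to1$ and $\|T(x_n-x)\|\to1$.
\item $X$ has the CPP. If $X$ has the Opial property, then it has the WMP.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $h_n\in S_{X^*}$ norm $u_n$, and assume that $h_n\wk h$. Then
$(h_n-h)(u_n)\to1$. Profiles in $X^*$ are nondecreasing, so $\limsup_n\|h_n-h\|\le1$. Now
normalize $h_n-h$.

(b) We may assume $x\ne0$, so that $\|Tx\|<\|x\|$. Put $u_n=x_n-x$. For $z\in S_X$ we
have $N_{Tu}(s\|Tz\|)\le N_u(s)$, and hence $N_{Tu}\le N_u$. Therefore
\[
 1=N_{Tu}(\|Tx\|)\le N_{Tu}(\|x\|)\le N_u(\|x\|)=1.
\]
Being convex and nondecreasing, $N_{Tu}$ is constant on $[0,\|x\|]$. Thus
$1=N_{Tu}(0)\le N_u(0)\le1$, for every $\U$.

(c) By (b), an operator which does not attain its norm has a weakly null maximizing
sequence. Hence no compact perturbation lowers its norm. Under the Opial property the
vector $x$ in (b) must be $0$, so there is no witness.
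\end{proof}

The last assertion is the criterion of Han and Kim \cite{HK}. We next record the
structure of the set of profiles.

\begin{lemma}\label{lem:semigroup}
Let $X$ be separable.
\begin{enumerate}
\item $\cS$ is closed under composition and pointwise limits. In particular, $\cN$ is
compact for locally uniform convergence.
\item If $N\in\cN$, then $N'(s)<1$ and $N(s)>s$ for all $s\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The weak topology is metrizable on bounded sets. So, by a diagonal argument, a
function is a profile if and only if, for each weak neighbourhood $V$ of $0$, it lies in
the pointwise closure of the $1$-Lipschitz functions $s\mapsto\|se+w\|$, $w\in V$. This
condition passes to pointwise limits. It holds for $N_v\circ N_u$ because
\[
 N_v(N_u(s))=\lim_{n,\U}\lim_{m,\U}\|se+u_n+v_m\|.
\]
Compactness follows from the Arzel\`a--Ascoli theorem.

(b) The function $N(s)-s$ is nonnegative and nonincreasing, so $N(s)=s$ would give
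$N'(s)=1$. Suppose then that $N'(s_0)=1$. There is $c\ge0$ such that $N(s)\ge s+c$ for
all $s$, with equality for $s\ge s_0$. Realize $N$, with ordinary limits, by a normalized
sequence $(u_n)$.

If $c=0$, then $N(s)\le\max\{s,s_0\}$. We can choose $n_1<n_2<\cdots$ inductively so that
all sums $\sum_{j\le k}\pm u_{n_j}$ have norm less than $s_0+1$. By the
Bessaga--Pe\l czy\'nski theorem, $X$ contains $c_0$.

If $c>0$, then $\lim_n\|x+tu_n\|\ge\|x\|+c|t|$, and the convergence is uniform on compact
sets of pairs $(x,t)$. We can choose $n_k$ so that
\[
 \|x+tu_{n_k}\|\ge(1-2^{-k})(\|x\|+c|t|)
 \qquad(t\in\R,\ x\in\spann\{u_{n_j}:j<k\}).
\]
Then $(u_{n_k})$ spans a copy of $\ell_1$. Both conclusions contradict reflexivity.
\end{proof}

All our renormings come from the next proposition.

\begin{proposition}\label{prop:flatten}
Let $(K_j)_{j\ge1}$ be compact operators on $X$ and $(F_j)_{j\ge1}$ finite-dimensional
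subspaces such that $K_jx\to0$ and $\dist(x,F_j)\to0$ for every $x$. Put
\[
 p_0(x)=\|x\|,\qquad p_j(x)=\dist(x+K_jx,F_j),\qquad \nn{x}=\max_{j\ge0}p_j(x).
\]
Then $\nn{\cdot}$ is an equivalent norm with
\begin{equation}\label{eq:equiv}
 \|x\|\le\nn{x}\le\|x\|+\sup_j\|K_jx\|,
\end{equation}
and for every weakly null sequence $u$, with $N_u$ computed in the original norm,
\begin{equation}\label{eq:flat}
 \lim_\U\nn{x+u_n}=\max\Bigl\{N_u(\nn{x}),\ \lim_\U\nn{u_n}\Bigr\}.
\end{equation}
Consequently $\nn{\cdot}\in\cM(X)$. The new profile of $u$ has derivative $0$ at the origin
if $\lim_\U\nn{u_n}>N_u(0)$, and it equals $N_u$ otherwise. In particular
$\kappa(\nn{\cdot})\le\kappa(\|\cdot\|)$.
\end{proposition}

\begin{proof}
Each $p_j$ is a seminorm and $p_j(x)\to0$, so the maximum exists. Inequality
\eqref{eq:equiv} is clear, and $\sup_j\|K_j\|<\infty$ by uniform boundedness. For fixed
$j$ we have $K_ju_n\to0$, so \eqref{eq:dist} gives $\lim_\U p_j(x+u_n)=N_u(p_j(x))$. Put
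$r_m=\sup_{j>m}p_j$. As $N_u$ is nondecreasing,
\[
 \lim_\U\nn{x+u_n}
 =\max\Bigl\{N_u\bigl(\max_{j\le m}p_j(x)\bigr),\ \lim_\U r_m(x+u_n)\Bigr\}.
\]
The numbers $\lim_\U r_m(u_n)$ decrease to some $c$ as $m\to\infty$, while
$|r_m(x+u_n)-r_m(u_n)|\le r_m(x)\to0$. Hence the left side equals
$\max\{N_u(\nn{x}),c\}$. For $x=0$ this reads $\lim_\U\nn{u_n}=\max\{N_u(0),c\}$, and
\eqref{eq:flat} follows. Its right side depends on $x$ only through $\nn{x}$, which gives
the remaining assertions.
\end{proof}

\section{Failure of the weak maximizing property}

In this section $X$ is separable. Since it need not have a basis, or even the CAP, we
first have to find an operator which can serve as a witness. It will factor through some
$\ell_p$.

Kalton \cite{Kalton} obtained $\ell_p$-types in spaces with property $(M)$ from Krivine's
theorem. We need conjugate exponents in $X$ and $X^*$, a statement in the spirit of the
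Maurey--Pisier theorem \cite{MP}. The direct proof below uses an average over dilations,
as in the work of Lindenstrauss and Tzafriri on Orlicz spaces \cite{LT}, and the selection
rule of Blackwell's approachability theorem \cite{Blackwell}.

\begin{lemma}\label{lem:upper}
Let $1<r<\infty$, and suppose that $\inf\{N(s)^r-s^r:N\in\cN,\ s\ge0\}=0$. Then some
$H\in\cN$ satisfies $H(s)^r\le s^r+1$ for all $s\ge0$.
\end{lemma}

\begin{proof}
For $N\in\cS$ and $y\ge0$ put $\widetilde N(y)=N(y^{1/r})^r$ and
$\Delta_N(y)=\widetilde N(y)-y$. The maps $\widetilde N$ are nondecreasing, and their
family is closed under composition. We claim that, given $0<z_0<\dots<z_m$ and
$0<\eta<1$, there is $H\in\cS$ with
\begin{equation}\label{eq:claim}
 \Delta_H(z_0)\ge1,\qquad \Delta_H(z_i)\le1+2\eta\quad(0\le i\le m).
\end{equation}
This suffices. Apply the claim to $\eta=1/j$ and the points $1/j,2/j,\dots,j$. A
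subsequence of the resulting profiles converges locally uniformly to some $H\in\cS$ with
$\Delta_H(0)=1$ and $\Delta_H\le1$.

Put $R=z_m+4$, and take $0<\delta<\eta$ with $2m\delta(R+1)\le\eta^2$. For $N\in\cN$ the
function $N(s)-s$ is nonincreasing with values in $(0,1]$. Hence $\Delta_N(y)/y$ is
nonincreasing and at most $(1+y^{-1/r})^r-1$. So there is $\alpha>0$ such that
\begin{equation}\label{eq:step}
 \Delta_N(\sigma z)/\sigma\le\delta
 \qquad(N\in\cN,\ \sigma\ge\alpha,\ z_0\le z\le R).
\end{equation}
By Lemma~\ref{lem:semigroup},
$\mu=\min\{\Delta_N(y):N\in\cN,\ 0\le y\le\alpha R\}$ is positive. By hypothesis there are
$N\in\cN$ and $\beta\ge0$ with $\Delta_N(\beta z_0)<\mu z_0/R$. Necessarily
$\beta>\alpha$. Write $\Delta=\Delta_N$. For $z\in[z_0,R]$ we have
\[
 \Delta(\beta z)\le\frac z{z_0}\,\Delta(\beta z_0)<\mu\le\Delta(\alpha z).
\]
It follows that the function
\[
 \psi(z)=\int_\alpha^\beta\Delta(\sigma z)\,\frac{d\sigma}\sigma
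        =\int_{\alpha z}^{\beta z}\Delta(t)\,\frac{dt}t
\]
is decreasing on $[z_0,R]$.

We now move the points $z_i$ by the maps $G_\sigma(z)=z+\Delta(\sigma z)/\sigma$, where
$\alpha\le\sigma\le\beta$. Each $G_\sigma$ corresponds to a dilation of $N$, so any
composition of them is $\widetilde H$ for some $H\in\cS$. Let $y_0\le\dots\le y_m$ be the
current positions, initially $y_i=z_i$, and put
\[
 D_i=(y_i-z_i)-(y_0-z_0),\qquad \Pi=\sum_{i=1}^m(D_i^+)^2 .
\]
As long as $y_0-z_0<1$ and $y_m\le R$, make the following step. Since
$\sum_iD_i^+(\psi(y_i)-\psi(y_0))\le0$, there is $\sigma\in[\alpha,\beta]$ for which the
increments $h_i=\Delta(\sigma y_i)/\sigma$ satisfy
\[
 \sum_{i=1}^mD_i^+(h_i-h_0)\le0.
\]
Apply this $G_\sigma$ to all the points. By \eqref{eq:step} and the inequality
$((D+h)^+)^2\le(D^++h)^2$, the step increases $\Pi$ by at most
\[
 \sum_{i=1}^m(h_i-h_0)^2\le\delta\sum_{i=1}^m(h_i+h_0).
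\]
The process stops, because $h_0\ge\beta^{-1}\min_{[0,\beta R]}\Delta>0$. By then each
point has moved at most $R+1$, so $\Pi\le2m\delta(R+1)\le\eta^2$. Also
$y_0-z_0\le1+\delta$, and therefore $y_i-z_i\le1+2\eta$ for all $i$. In particular
$y_m\le R$, so the process stopped because $y_0-z_0\ge1$. This proves \eqref{eq:claim}.
\end{proof}

\begin{proposition}\label{prop:p}
There are $1<p<\infty$, $N\in\cN(X)$ and $Q\in\cN(X^*)$ such that
\[
 N(s)^p\le s^p+1,\qquad Q(s)^{p'}\le s^{p'}+1\qquad(s\ge0).
\]
\end{proposition}

\begin{proof}
Let $I(X)$ be the set of $r\ge1$ for which some $N\in\cN(X)$ satisfies $N(s)^r\le s^r+1$
for all $s$. It contains $1$. It is closed because $\cN$ is compact, and bounded because
$\min_{N\in\cN}N(1)>1$. Put $p=\max I(X)$ and let $r>p$. By Lemma~\ref{lem:upper} and
dilation, there is $c>0$ such that
\[
 N(s)^r\ge s^r+cN(0)^r\qquad(N\in\cS,\ s\ge0).
\]
Let $Q\in\cN(X^*)$ be realized, with ordinary limits, by a normalized sequence $(f_n)$.
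Take $f$ with $\|f\|=t$, and let $x_n\in S_X$ norm $f+f_n$. We may assume that
$x_n=x+u_n$ with $u_n\wk0$. Then
\[
 Q(t)\le t\|x\|+N_u(0),\qquad \|x\|^r+cN_u(0)^r\le1,
\]
and H\"older's inequality gives $Q(t)^{r'}\le t^{r'}+c^{-r'/r}$. For $1<q<r'$ it follows
that $Q(t)^q-t^q\to0$ as $t\to\infty$, so $q\in I(X^*)$ by Lemma~\ref{lem:upper}. Let
$r\downarrow p$. Since $I(X^*)$ is bounded and closed, we obtain $p>1$ and
$p'\in I(X^*)$.
\end{proof}

\begin{proposition}\label{prop:T}
There is $T\in\Lop(X)$ with $\|T\|=1$ and $T^2=0$ which does not attain its norm.
\end{proposition}

\begin{proof}
Take $p$, $N$ and $Q$ from Proposition~\ref{prop:p}. We construct $w_j\in X$ and
$h_j\in X^*$, both of norm greater than $1-1/j$, such that $h_i(w_j)=0$ for all $i,j$ and
the operators
\[
 A_k\colon\ell_p^k\to X,\quad A_ke_j=w_j,\qquad
 B_k\colon\ell_{p'}^k\to X^*,\quad B_ke_j=h_j,
\]
have norm less than $1$ for every $k$.

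Suppose that $k\ge0$ pairs have been chosen. Pick $\beta<1$ larger than $\|A_k\|$ and
$k/(k+1)$, and let $(v_n)$ realize $N$ with ordinary limits. Let $P$ be a finite-rank
projection with kernel $\bigcap_{i\le k}\ker h_i$. As $Pv_n\to0$, we may replace $v_n$ by
$v_n-Pv_n$ and assume $h_i(v_n)=0$ for $i\le k$. For $(a,t)$ in the unit sphere of
$\ell_p^{k+1}$,
\[
 \lim_n\|A_ka+t\beta v_n\|\le\bigl(\|A_ka\|^p+\beta^p|t|^p\bigr)^{1/p}\le\beta,
\]
and the convergence is uniform. So $w_{k+1}=\beta v_n$ works for large $n$. In the same
way $Q$ provides $h_{k+1}$, vanishing on $w_1,\dots,w_{k+1}$.

In the limit we obtain contractions $A\colon\ell_p\to X$ and $B\colon\ell_{p'}\to X^*$
with $B^*A=0$. Let $D$ be the diagonal operator on $\ell_p$ with entries $j/(j+1)$, and
put $T=ADB^*$. Then $T^2=0$. Since $\|Da\|<\|a\|$ for $a\ne0$, we have $\|Tx\|<\|x\|$ for
$x\ne0$. If $x_j\in S_X$ norms $h_j$, then $B^*x_j\in B_{\ell_p}$ has $j$-th coordinate
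$\|h_j\|\to1$. Hence $B^*x_j-e_j\to0$ and $\|Tx_j\|\to1$.
\end{proof}

Any such operator becomes a witness after a small change of norm.

\begin{theorem}\label{thm:fail}
Suppose that $T\in\Lop(X)$ has norm one, does not attain it, and satisfies $T^2=0$. For
every $\eps>0$ there is $\nn{\cdot}\in\cM(X)$ such that
\[
 \|\cdot\|\le\nn{\cdot}\le(1+\eps)\|\cdot\|,\qquad
 \kappa(\nn{\cdot})\le\kappa(\|\cdot\|),
\]
and $T$ is a witness on $(X,\nn{\cdot})$. If $T^*$ is a witness for the original dual
norm, we can arrange that it is also one for the new dual norm.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:max} there are normalized weakly null sequences $(u_k)$ in $X$ and
$(g_k)$ in $X^*$ with $g_k(Tu_k)\to1$. Let $(E_k)$ be increasing finite-dimensional
subspaces with dense union. Replacing $E_k$ by $E_k+TE_k$, we have $TE_k\subset E_k$. By
\eqref{eq:dist} we may pass to a subsequence of the pairs $(u_k,g_k)$ so that
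$\dist(Tu_k,E_k)\to1$. Define
\begin{gather*}
 p_k(x)=\dist\bigl(x+\eps g_k(Tx)u_k,\,E_k\bigr),\qquad
 q_k(x)=\dist\bigl(x+\eps g_k(x)Tu_k,\,E_k\bigr),\\
 \nn{x}=\max_k\max\{\|x\|,p_k(x),q_k(x)\}.
\end{gather*}
Proposition~\ref{prop:flatten} gives property $(M)$ and the stated inequalities.

Let $x\ne0$. Since $T^2=0$, we have $p_k(Tx)\le\|Tx\|<\nn{x}$. Next choose
$y\in x+\eps g_k(Tx)u_k+E_k$ with $\|y\|=p_k(x)$. Then
$Ty\in Tx+\eps g_k(Tx)Tu_k+E_k$, so
\[
 q_k(Tx)\le\|Ty\|<\nn{x};
\]
the last inequality holds because either $y=0$ or $\|Ty\|<\|y\|\le\nn{x}$. The maximum
defining $\nn{Tx}$ is attained, and hence $\nn{Tx}<\nn{x}$. On the other hand,
\[
 1+\eps\ge\nn{u_k}\ge\nn{Tu_k}\ge q_k(Tu_k)
 =|1+\eps g_k(Tu_k)|\dist(Tu_k,E_k)\longrightarrow1+\eps.
\]
Thus $T$ has norm one for $\nn{\cdot}$ and does not attain it.

Take $x\in\ker T$ with $0<\nn{x}\le\eps$. Then $N_u(\nn{x})\le1+\eps$, so
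\eqref{eq:flat}, which holds for every $\U$, gives $\nn{x+u_k}\to1+\eps$. Also
$\nn{T(x+u_k)}=\nn{Tu_k}\to1+\eps$. After normalization, $(x+u_k)$ is a maximizing
sequence with weak limit $x/(1+\eps)\ne0$. So $T$ is a witness.

Suppose finally that $T^*$ has a maximizing sequence $\varphi_n\wk\varphi\ne0$ for the
original norm. Apply parts (b) and (a) of Lemma~\ref{lem:max} in $X^*$. After passing to
a subsequence we obtain a normalized weakly null sequence $(z_n)$ in $X$ with
$(\varphi_n-\varphi)(Tz_n)\to1$, and so $\varphi_n(Tz_n)\to1$. The numbers
\[
 \gamma(k,n)=|g_k(z_n)|+|g_k(Tz_n)|
\]
tend to $0$ in each variable separately. We can therefore choose
$n_1,k_1,n_2,k_2,\dots$ in turn so that $\gamma(k_i,n_j)<1/j$ for all $i$ and $j$. Carry
out the construction above with only the triples $(u_{k_i},g_{k_i},E_{k_i})$. By
\eqref{eq:equiv}, $\nn{z_{n_j}}\to1$. In the new dual norm,
\[
 1\ge\nn{\varphi_{n_j}}\ge\nn{T^*\varphi_{n_j}}
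 \ge\frac{\varphi_{n_j}(Tz_{n_j})}{\nn{z_{n_j}}}\longrightarrow1.
\]
So $T^*$ still has a non-weakly null maximizing sequence. It does not attain its norm,
because $T$ does not.
\end{proof}

\section{The dual space and the density theorem}

The Opial property of the dual can be read off from the profiles of $X$.

\begin{lemma}\label{lem:Opial}
$X^*$ has the Opial property if and only if $\kappa(X)=0$.
\end{lemma}

\begin{proof}
Suppose that $X^*$ fails the Opial property. Profiles are nondecreasing, so after scaling
and passing to a subsequence there are $g\ne0$ and $h_n\wk0$ with
$\lim_n\|h_n\|=\lim_n\|g+h_n\|=1$. By Lemma~\ref{lem:max}(a) we may assume that
$h_n(u_n)\to1$ for a normalized weakly null sequence $(u_n)$. If $x\in S_X$ norms $g$,
then
\[
 N_u(s)\ge\lim_n(g+h_n)(sx+u_n)=1+s\|g\|.
\]
Hence $\kappa(X)>0$.

Conversely, let $\kappa(X)>a>0$. There is a normalized weakly null sequence with
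$\|e/n+u_n\|\ge1+a/n$ for all $n$. If $g_n\in S_{X^*}$ norms $e/n+u_n$, then
$g_n(e)\ge a$ and $g_n(u_n)\to1$. Along a subsequence, $g_n\wk g\ne0$ and
$\liminf_n\|g_n-g\|\ge1=\|g_n\|$. So $X^*$ fails the Opial property.
\end{proof}

We now show that $\kappa$ can be lowered by a fixed factor at an arbitrarily small cost.

\begin{proposition}\label{prop:lower}
Let $X$ be separable and put $\theta=\max_{N\in\cN}(N(5)-N(4))$. Then $\theta<1$, and for
every $\eps>0$ there is $\nn{\cdot}\in\cM(X)$ with
\[
 \|\cdot\|\le\nn{\cdot}\le(1+2\eps)\|\cdot\|,\qquad
 \kappa(\nn{\cdot})\le\theta\,\kappa(\|\cdot\|).
\]
\end{proposition}

\begin{proof}
Lemma~\ref{lem:semigroup} gives $\theta<1$. Fix a dense sequence $(y_k)$ in $X$ and a
metric for the weak topology of $2B_X$. We define finite-dimensional subspaces $E_k$,
starting with $E_1=\R e$, and write $d_k(x)=\dist(x,E_k)$.

Given $E_k$ and $a\in B_X$, let $V_a$ be the neighbourhood provided by
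Lemma~\ref{lem:M}(b) for $C=4B_{E_k+\R a}$, $\delta=1/k$ and $R=2$. Shrink it so that
$V_a\cap2B_X$ lies within weak distance $1/k$ of $0$. By weak compactness there is a
finite set $A_k\subset B_X$ with $B_X\subset\bigcup_{a\in A_k}(a+V_a)$. Put
$E_{k+1}=\spann(E_k\cup A_k\cup\{y_k\})$.

At level $k$, each $x\in S_X$ can thus be written as $x=a+b$ with $a\in A_k$ and
$b\in V_a\cap2B_X$. This decomposition satisfies
\begin{gather}
 d_{k+1}(x)\le\|b\|\le d_k(x)+1/k,\label{eq:split1}\\
 \Bigl|\,\|se+x\|-\bigl\|\,\|se+a\|e+b\bigr\|\,\Bigr|\le1/k\qquad(0\le s\le1).
 \label{eq:split2}
\end{gather}
Only the upper bound for $\|b\|$ needs comment. If $z\in E_k$ is nearest to $x$, then
$\pm(a-z)\in C$, and $2\|b\|\le\|a-z+b\|+\|z-a+b\|\le2d_k(x)+1/k$.

Let $W_k$ be a finite $\frac1{12}$-net in $2B_{E_{k+2}}$. For $w\in W_k$ choose
$f_{k,w}\in S_{X^*}$ which vanishes on $E_k$ and satisfies $f_{k,w}(w)=d_k(w)$. Define
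\[
 \nn{x}=\max\Bigl\{\|x\|,\ \max_{k\ge1,\ w\in W_k}d_k\bigl(x+\eps f_{k,w}(x)w\bigr)\Bigr\}.
\]
Since $|f_{k,w}(x)|\le d_k(x)\to0$, Proposition~\ref{prop:flatten} applies and gives the
norm estimate. Let $(u_n)$ be weakly null with $\|u_n\|=1$. By the same proposition, it
suffices to show that either $\lim_\U\nn{u_n}>1$ or
$N_u'(0)\le\theta\kappa(\|\cdot\|)$.

Let $k_n$ be the least $k\ge1$ with $d_{k+2}(u_n)<1/4$. For fixed $k$ we have
$d_k(u_n)\to1$ by \eqref{eq:dist}. Hence $k_n\to\infty$, and $d_{k_n+1}(u_n)\ge1/4$ for
large $n$.

Suppose first that $\lim_\U d_{k_n}(u_n)=1$. Choose $w_n\in W_{k_n}$ with
$\|u_n-w_n\|\le1/3$, and put $t_n=\eps f_{k_n,w_n}(u_n)$. Then
$\eps\ge t_n\ge\eps(d_{k_n}(u_n)-2/3)$, so $t=\lim_\U t_n\ge\eps/3$. Moreover,
\[
 \nn{u_n}\ge d_{k_n}(u_n+t_nw_n)\ge(1+t_n)d_{k_n}(u_n)-|t_n|/3.
\]
Therefore $\lim_\U\nn{u_n}\ge1+2t/3>1$.

Suppose now that $\lim_\U d_{k_n}(u_n)<1$. Decompose $u_n=a_n+b_n$ at level $k_n$. The
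sequence $b=(b_n)$ is weakly null, and hence so is $a=(a_n)$. By \eqref{eq:split1} we have
$1/4\le N_b(0)<1$, which gives $0<N_a(0)\le1$. By \eqref{eq:split2}, $N_u=N_b\circ N_a$ on
$[0,1]$. The profile $N_b$ is the dilation by $N_b(0)$ of some $N\in\cN$, so
\[
 N_u'(0)=N'\Bigl(\frac{N_a(0)}{N_b(0)}\Bigr)N_a'(0)
 \le N'(4)\,\kappa(\|\cdot\|)\le\theta\,\kappa(\|\cdot\|).\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:generic}
If $X$ is separable, the norms with $\kappa=0$ form a dense $G_\delta$ subset of $\cM(X)$.
\end{proposition}

\begin{proof}
For $s>0$ put $m_s=\max_{N\in\cN}N(s)$. The function $t\mapsto\lim_\U\|x+tu_n\|$ is convex
and even, so
\[
 m_s=\sup\bigl\{\lim_\U\|x+u_n\|:\|x\|\le s,\ \|u_n\|\le1,\ u_n\wk0\bigr\}.
\]
This formula shows that $\log m_s$ is a $2$-Lipschitz function on $\cM(X)$. We claim that
\[
 \kappa=\inf_{s>0}\frac{m_s-1}s.
\]
Call the infimum $a$. Convexity gives $\kappa\le a$. The sets
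$\{N\in\cN:N(s)\ge1+as\}$ are nonempty and compact, and they decrease as $s\downarrow0$.
A common element satisfies $N'(0)\ge a$, which proves the claim.

Thus $\kappa$ is upper semicontinuous, and $\{\kappa=0\}=\bigcap_j\{\kappa<1/j\}$ is a
$G_\delta$. By Baire's theorem the points of continuity of $\kappa$ are dense in
$\cM(X)$. At such a point Proposition~\ref{prop:lower} yields $\kappa\le\theta\kappa$ with
$\theta<1$, so $\kappa=0$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Let $X$ be an infinite-dimensional separable reflexive space with property $(M)$. For
every norm in $\cM(X)$, both $X$ and $X^*$ have the CPP. Each of the four alternatives in
\eqref{eq:four} holds on a dense subset of $\cM(X)$, and \textup{(I)} holds on a dense
$G_\delta$ subset.

In particular, for every $\eps>0$ there is a $(1+\eps)$-equivalent norm for which $X$ has
the CPP and fails the WMP, while $X^*$ has the WMP.
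\end{theorem}

\begin{proof}
The CPP comes from Lemma~\ref{lem:max}(c). Apply Proposition~\ref{prop:generic} to $X$ and
to $X^*$. The set $G$ of norms with $\kappa(X)=\kappa(X^*)=0$ is then a dense $G_\delta$
in $\cM(X)$. By Lemmas~\ref{lem:Opial} and~\ref{lem:max}(c), its elements are of type (I).

Start with a norm in $G$, and apply Proposition~\ref{prop:T} and Theorem~\ref{thm:fail}.
We obtain arbitrarily close norms for which $X$ fails the WMP and still $\kappa(X)=0$.
These are of type (II).

The same argument in $X^*$ gives a dense set of norms of type (III). For each of these,
$X^*$ carries a witness $T^*$ of square zero. Then $T$ satisfies the hypotheses of
Theorem~\ref{thm:fail}, and the last assertion of that theorem provides arbitrarily close
norms of type (IV).
\end{proof}

Without separability there is no such freedom. Following \cite{KW}, we say that $X$ has
\emph{property $(m_p)$} if $\limsup_n\|x+u_n\|^p=\|x\|^p+\limsup_n\|u_n\|^p$ for all
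$x\in X$ and $u_n\wk0$.

\begin{theorem}\label{thm:nonsep}
A nonseparable reflexive space $X$ with property $(M)$ has property $(m_p)$ for some
$1<p<\infty$. Consequently both $X$ and $X^*$ have the WMP.
\end{theorem}

\begin{proof}
Let $u$ and $v$ be normalized weakly null sequences. For all $n,j\in\mathbb N$, apply
Lemma~\ref{lem:M}(b) with $C=\{u_n,v_n\}$, $\delta=1/j$ and $R=j$. The intersection of the
resulting neighbourhoods contains the common kernel of countably many functionals. As
$X^*$ is nonseparable and reflexive, this kernel contains a unit vector $w$. Then
$\|u_n+sw\|=\|v_n+sw\|$ for all $n$ and $s$, and so $N_u=N_v$. Thus $\cN(X)$ has a single
element $N$.

Let $Z$ be an infinite-dimensional separable subspace, so that $\cN(Z)=\{N\}$.
Proposition~\ref{prop:p} gives $p$ and $Q\in\cN(Z^*)$ with $N(s)^p\le s^p+1$ and
$Q(t)^{p'}\le t^{p'}+1$. Realize $Q$ by $(f_n)$, with ordinary limits. By
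Lemma~\ref{lem:max}(a) we may assume that $f_n(u_n)\to1$ for a normalized weakly null
sequence $(u_n)$ in $Z$. Take $z\in S_Z$ and $f\in S_{Z^*}$ with $f(z)=1$. Then
\[
 st+1=\lim_n(tf+f_n)(sz+u_n)\le N(s)\,(t^{p'}+1)^{1/p'}.
\]
The choice $t=s^{p-1}$ gives $N(s)^p\ge s^p+1$. Hence $N(s)^p=s^p+1$, and property
$(m_p)$ follows by dilation. It implies the Opial property, and so the WMP. The same
applies to $X^*$.
\end{proof}

\section{A characterization of the weak maximizing property}

It remains to see that property $(M)$ is the right setting for these theorems. Until
Corollary~\ref{cor:UC} inclusive, $X$ is reflexive and $X$ or $Y$ has the bounded CAP.

We shall twice use the following reduction. Let a contraction $T\in\Lop(X,Y)$, a vector
$x$ and a sequence $(u_n)$ be given. By \cite{Lind}, some norm-one projection $P$ on $X$
has a separable range containing $x$ and all the $u_n$. Composing with approximations of
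the identity shows that $TP$ is a pointwise limit of a sequence of compact operators.
Replacing $T$ by $TP$, we may thus assume that
\begin{equation}\label{eq:approx}
 K_jz\longrightarrow Tz\quad(z\in X)\qquad\text{for some compact operators }K_j.
\end{equation}
Boundary arguments were used to produce operators which do not attain their norm in
\cite{DJM2}. The operators $T-K+R$ below appear in Kalton and Werner's derivation of the
same inequality from an $M$-ideal hypothesis \cite{KW}.

\begin{lemma}\label{lem:CPPM}
Suppose that $(X,Y)$ has the CPP. If $\|T\|\le1$, $\|y\|\le\|x\|$ and $u_n\wk0$, then
\[
 \limsup_n\|y+Tu_n\|\le\limsup_n\|x+u_n\|.
\]
\end{lemma}

\begin{proof}
Otherwise, after passing to a subsequence and scaling, $\|x+u_n\|\to1$ and
$\|y+Tu_n\|\to L>1$. Assume \eqref{eq:approx} and fix $1<\gamma<L$. Let $R$ be a
contraction of rank at most one with $Rx=y$. The operators $S_j=T-K_j+R$ converge
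pointwise to $R$, and we may assume that $\|S_jx-y\|\le L-\gamma$ for all $j$. If $S$ is
an infinite convex combination of the $S_j$, then $S-T$ is compact. Hence
\[
 \|S\|\ge\limsup_n\|S(x+u_n)\|=\limsup_n\|Sx+Tu_n\|\ge\gamma>\|T\|.
\]
By the CPP, $S$ attains its norm. Lemma~\ref{lem:Simons} gives $\|R\|\ge\gamma$, a
contradiction.
\end{proof}

\begin{theorem}\label{thm:char}
Let $X$ be reflexive, and suppose that $X$ or $Y$ has the bounded CAP. The following are
equivalent.
\begin{enumerate}
\item $(X,Y)$ has the WMP.
\item $(X,Y)$ has the CPP, and there are no contraction $T\in\Lop(X,Y)$, vector $x\ne0$
and weakly null sequence $(u_n)$ such that
\begin{equation}\label{eq:obstruction}
 \lim_n\|y+Tu_n\|=\lim_n\|x+u_n\|=1\qquad\text{whenever }\|y\|\le\|x\|.
\end{equation}
\item $(X,Y)$ has property strict $(M)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a)$\Rightarrow$(b). The pair has the CPP. Suppose that \eqref{eq:obstruction} holds, and
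assume \eqref{eq:approx}. For any $y\in Y$ and small $t>0$, the inequality
\[
 \|ty+Tu_n\|\le t\|y+Tu_n\|+(1-t)\|Tu_n\|
\]
shows that $\liminf_n\|y+Tu_n\|\ge1$. Let $S$ be an infinite convex combination of the
operators $T-K_j$. As $S-T$ is compact,
\[
 \|S\|\ge\liminf_n\|S(x+u_n)\|=\liminf_n\|Sx+Tu_n\|\ge1.
\]
If $\|S\|>1$, then $S$ attains its norm by the CPP. If $\|S\|=1$, then the normalization
of $(x+u_n)$ is a maximizing sequence with weak limit $x$, and $S$ attains its norm by the
WMP. Since $T-K_j\to0$ pointwise, this contradicts Lemma~\ref{lem:Simons}.

(b)$\Rightarrow$(c). Suppose that (c) fails. After passing to a subsequence and scaling,
we have a contraction $T$, vectors with $\|y_0\|<\|x\|$, and $u_n\wk0$ such that
\[
 \lim_n\|y_0+Tu_n\|\ge\lim_n\|x+u_n\|=1.
\]
For any free ultrafilter $\U$, the convex function $y\mapsto\lim_\U\|y+Tu_n\|$ is at most
$1$ on $\|x\|B_Y$, by Lemma~\ref{lem:CPPM}. It is at least $1$ at the interior point
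$y_0$, so it equals $1$ on the whole ball. This is \eqref{eq:obstruction}.

(c)$\Rightarrow$(a). This is \cite[Theorem~3.1]{HK}: if a witness $T$ had a maximizing
sequence $x_n\wk x\ne0$, then (c) would fail for $y=Tx$ and $u_n=x_n-x$.
\end{proof}

The two questions settled in \cite{GMPZ} therefore have positive answers under mild
geometric assumptions. Recall that $Y$ is \emph{uniformly convex in every direction} if
$\|v_n\|\to1$ and $\|v_n\pm y\|\to1$ imply $y=0$. Uniformly convex spaces have this
property.

\begin{corollary}\label{cor:UC}
Let $X$ and $Y$ be as in Theorem~\ref{thm:char}, and suppose that $(X,Y)$ has the CPP.
\begin{enumerate}
\item If $Y$ is uniformly convex in every direction, or if $X$ or $Y$ has the Opial
property, then $(X,Y)$ has the WMP.
\item If $X$ is uniformly smooth and $Y$ is reflexive, then $(Y^*,X^*)$ has the WMP.
\end{enumerate}
\end{corollary}

\begin{proof}
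Either assumption on $Y$ in (a), applied to $v_n=Tu_n$, excludes \eqref{eq:obstruction}.
So does the Opial property of $X$, because \eqref{eq:obstruction} implies
$\liminf_n\|u_n\|\ge1$. In (b), the pair $(Y^*,X^*)$ has the CPP, since the CPP is
self-dual for reflexive pairs \cite[Proposition~2.3]{GMPZ}. Its range is uniformly convex,
so (a) applies.
\end{proof}

\begin{corollary}\label{cor:self}
Let $X$ be an infinite-dimensional Banach space with the CAP.
\begin{enumerate}
\item $X$ has the CPP if and only if it is reflexive and has property $(M)$.
\item If $X$ has the CPP, then $X$ has the WMP if and only if it has the Opial property,
and $X^*$ has the WMP if and only if $\kappa(X)=0$.
\end{enumerate}
\end{corollary}

\begin{proof}
The CPP implies reflexivity, and Lemma~\ref{lem:CPPM} with $T=I$ gives property $(M)$.
Theorem~\ref{thm:char}(c) with $T=I$ and $y=0$ shows that the WMP implies the Opial
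property. The converses are in Lemma~\ref{lem:max}(c). For the last assertion, apply this
to $X^*$ and use Lemma~\ref{lem:Opial}.
\end{proof}

\begin{corollary}\label{cor:final}
Let $X$ have the CAP and the CPP. Then its norm is a limit of equivalent norms for which
both $X$ and $X^*$ have the WMP. Moreover, the following are equivalent.
\begin{enumerate}
\item $X$ is separable and infinite-dimensional.
\item For every $\eps>0$ there is a $(1+\eps)$-equivalent norm for which $X$ has the CPP
and fails the WMP, while $X^*$ has the WMP.
\item Some equivalent norm on $X$ has the CPP and fails the WMP.
\end{enumerate}
\end{corollary}

\begin{proof}
Finite-dimensional spaces have the WMP. In infinite dimensions, Corollary~\ref{cor:self}
shows that the equivalent norms with the CPP are exactly those in $\cM(X)$. Now apply
Theorem~\ref{thm:main} if $X$ is separable, and Theorem~\ref{thm:nonsep} if it is not.
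\end{proof}

\begin{remark}
Theorems~\ref{thm:main} and~\ref{thm:nonsep} need no approximation property, but we have
not removed that hypothesis from the present section and do not claim that this can be
done. By Proposition~\ref{prop:T}, composed if necessary with a norm-one projection onto a
separable subspace, every infinite-dimensional reflexive space with property $(M)$ carries
an operator which does not attain its norm. An infinite-dimensional space on which all
operators attain their norms, as asked for by Ostrovskii (see \cite{DJM2}), would therefore
have the WMP without having property $(M)$.
\end{remark}

\end{document}
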